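# A short inductive proof that odd graphs are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mütze, Nummenpalo and Walczak proved that the odd graph $O_k=K(2k+1,k)$ has a Hamilton cycle for every $k\ge3$. We give a short, self-contained proof. It is a single induction that starts from two 5-cycles of the Petersen graph, and it uses no auxiliary hypergraph. The construction also gives at least $2^{N/1024}$ Hamilton cycles for $k\ge5$, where $N$ is the number of vertices.

## 1. Introduction

The *odd graph* $O_k$ is the Kneser graph $K(2k+1,k)$. Its vertices are the $k$-subsets of $\{1,\dots,2k+1\}$, and two sets are adjacent if they are disjoint. The Petersen graph $O_2$ has no Hamilton cycle. The following theorem was conjectured by Meredith and Lloyd [5] and by Biggs [1].

**Theorem 1** (Mütze, Nummenpalo and Walczak [9]). *For every $k\ge3$, the graph $O_k$ has a Hamilton cycle.*

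### Previous work

The paper [9] also gives $2^{2^{k-6}}$ Hamilton cycles for $k\ge6$. Using a construction of Johnson [4], it deduces from Theorem 1 that $K(2k+2^a,k)$ is Hamiltonian for all $k\ge 3$ and $a\ge0$.

To my knowledge, the proof in [9] is the only known proof of Theorem 1. Dejter [3] recasts it in different notation. Merino, Mütze and Namrata [6] proved that all connected Kneser graphs $K(n,k)$ with $n\ge 2k+1$ are Hamiltonian except the Petersen graph, but their method needs $n\ge2k+3$ and they rely on [9] for odd graphs. The expander theorem of Bradač and Janzer [2] needs much larger degrees than $O_k$ has. Mütze [7] gave a two-page proof of the middle levels theorem, which concerns the bipartite double cover of $O_k$ and does not give Theorem 1.

The proof in [9] starts from a 2-factor of Mütze, Standke and Wiechert [10] and merges its cycles by switching along short alternating cycles. Its main difficulty is to construct a conflict-free spanning tree in a hypergraph of possible switches; see also the survey [8].

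### What is new

We do not carry a system of switches through the induction. We carry only the resulting 2-factor, and we remember three things about it: it has two cycles, one of them is a prescribed short cycle, and the other contains a prescribed edge. This removes the technical lemmas of [9] as follows.

| In [9] | Here |
|---|---|
| Reduction to conflict-free hypergraph spanning trees (Lemma 6) | Switches are applied one at a time, in an explicit order |
| Bit-flip permutations, mirroring, and closure of flippable tuples (Lemma 7) | Smaller 2-factors are inserted as subdivisions |
| Four patterns found by computer (Lemma 8) | Three variants of one switch, checked from paths with at most five vertices |
| Pictorial case analysis of all pairs of patterns (Lemma 9) | One edge per switch has to be checked |
| Three families of trees, a nested induction, and base cases $k=2,3,4$ (Lemma 10) | One statement, with base case $k=2$ |

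Several ingredients come from earlier work and are reproved here. The 2-factor is from [10]. Lemma 3, the switching method, and the 6-cycle $X_v$ with its role of attaching two pieces at once are from [9]. The induction hypothesis, the subdivision step, the 8-cycle $Y_v$ and the 10-cycle $Z$ are new.

Sections 2 and 3 contain the whole proof of Theorem 1 and use no outside results. Section 4 strengthens the counting theorem of [9].

**Theorem 2.** *Let $k\ge5$ and $N=\binom{2k+1}{k}$. Then $O_k$ has at least $4^{\binom{2k-10}{k-5}}$ Hamilton cycles. This number is at least $2^{2^{k-4}}$ and at least $2^{N/1024}$.*

## 2. The starting 2-factor

The *height* $h(x)$ of a binary word $x$ is its number of 1s minus its number of 0s. We write $\bar x$ for the complement of $x$, $\varepsilon$ for the empty word, and $z_m=(10)^m$. A *Dyck word* is a word of height 0 with no prefix of negative height. Let $D_k$ be the set of Dyck words of length $2k$. Every nonempty Dyck word is uniquely of the form $1u0v$ with $u$ and $v$ Dyck words.

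Let $G_k$ be the graph on the words of length $2k$ and height 0 or 2, in which two words are adjacent if they differ in one letter. For $k\ge1$, let $H_k$ be $G_k$ together with the *closing edges* $\{x,\bar x\}$, $x\in D_k$.

Map a vertex $y$ to $y0$ if $h(y)=0$ and to $\bar y1$ if $h(y)=2$, and read the result as a characteristic vector. This is a bijection onto the vertices of $O_k$, and it sends adjacent vertices of $H_k$ to disjoint sets. So it suffices to find a Hamilton cycle in $H_k$.

For $i+j=k-1$, $u\in D_j$ and $v\in D_i$, define graph embeddings

$$\rho_v:G_j\to G_k,\quad \rho_v(y)=1\bar y1v,\qquad\qquad \kappa_u:G_i\to G_k,\quad \kappa_u(y)=0\bar u1y .$$

We call their images *blocks*.

**Lemma 3.** *For $k\ge1$, the blocks partition $V(G_k)\setminus D_k$.*

*Proof.* Let $x$ be a vertex beginning with 0. Then $x=0\bar u1y$ with $u$ a Dyck word exactly when $0\bar u1$ is the shortest nonempty prefix of height 0. This prefix exists, and $h(y)=h(x)\in\{0,2\}$.

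Let $x$ be a vertex beginning with 1. Then $x=p1v$ with $v$ a Dyck word exactly when $p$ is the longest prefix of height less than $h(x)$. If $x\in D_k$, no prefix has such a height. Otherwise some nonempty prefix does (the prefix 1, if $h(x)=2$). In that case $p=1\bar y$ with $h(y)=2-h(x)\in\{0,2\}$. ∎

For each Dyck word $x$ we define a path $P(x)$ from $x$ to $\bar x$. The path $P(\varepsilon)$ is a single vertex. For $x=1u0v$, let

$$P(x):\qquad 1u0v,\quad \underbrace{1u1v,\ \dots,\ 1\bar u1v}_{\rho_v(P(u))\text{ backwards}},\quad \underbrace{0\bar u1v,\ \dots,\ 0\bar u1\bar v}_{\kappa_u(P(v))}. \tag{1}$$

For example,

$$\begin{aligned}
P(10)&=(10,\,11,\,01),\\
P(1010)&=(1010,\,1110,\,0110,\,0111,\,0101),\\
P(1100)&=(1100,\,1101,\,1001,\,1011,\,0011).
\end{aligned}\tag{2}$$

By Lemma 3 and induction, the paths $P(x)$, $x\in D_k$, partition $V(G_k)$. Let $C(x)$ be the cycle formed by $P(x)$ and its closing edge.

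A *factor* will mean a spanning 2-regular subgraph of $H_k$ that contains all closing edges. The cycles $C(x)$, $x\in D_k$, form a factor.

**Switching.** Let $(p_1,q_1,\dots,p_r,q_r)$ be a cycle in $G_k$ whose edges $p_1q_1,\dots,p_rq_r$ lie on $r$ different cycles of a factor. Delete these $r$ edges and add $q_1p_2,\dots,q_rp_1$. This opens the $r$ cycles into paths and joins the paths into one cycle, so the result is again a factor.

## 3. Proof of Theorem 1

For $k\ge2$, let $e_k$ be the edge $\{(01)^{k-2}1100,\ (01)^{k-2}1101\}$.

**Proposition 4.** *For every $k\ge2$, the graph $H_k$ has a factor $F_k$ with exactly two cycles. One of them is $C(z_k)$, and the other contains $e_k$.*

*Proof.* For $k=2$, take $C(1010)$ and $C(1100)$. Now let $k\ge3$, and start with the factor formed by the cycles $C(x)$, $x\in D_k$.

**Step 1: apply induction inside blocks.** Partition the words $1u0v\in D_k$ into the following *groups*, according to whether $u=\varepsilon$, $u=10$ or $|u|\ge4$. Each group comes with an embedding $\varphi:G_m\to G_k$, and its members are indexed by $t\in D_m$.

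| Group | Members | $m$ | $\varphi$ |
|---|---|---|---|
| $A$ | $10t$ | $k-1$ | $\kappa_\varepsilon$ |
| $B$ | $1100t$ | $k-2$ | $\kappa_{10}$ |
| $R_v$, for each $2\le j\le k-1$ and $v\in D_{k-1-j}$ | $1t0v$ | $j$ | $\rho_v$ |

By (1), the cycle of the member indexed by $t$ consists of $\varphi(P(t))$ and an *outer path*. The outer path joins $\varphi(t)$ to $\varphi(\bar t)$ and otherwise avoids the block $\varphi(G_m)$. Thus the outer paths of a group act as subdivided closing edges of $H_m$.

In each group with $m\ge2$, keep the outer paths and replace the edges inside $\varphi(G_m)$ by $\varphi(F_m\cap G_m)$. The result is a subdivision of $F_m$ on the same vertices as before. So the group now has two cycles:

- its *short cycle*, which is the unchanged cycle of the member indexed by $z_m$;
- its *long cycle*, which contains $\varphi(e_m)$ and the outer paths of all other members.

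The only group with $m<2$ is $B$ when $k=3$. It has a single cycle, which we call short.

**Step 2: two switches.** Fix a group $R_v$. Put $w=z_{j-2}$, and write $\langle s\rangle$ for the word $1wsv$.

By (1), the path $P(10t)$ ends with $01P(t)$ for every Dyck word $t$. Hence $P(wt)$ ends with $\bar wP(t)$. By (1) again, for every Dyck word $v'$ the path $P(1wt0v')$ starts at $1wt0v'$ and continues with the words $1w\bar y1v'$, where $y$ runs backwards through $P(t)$.

Take $(t,v')=(1100,v)$, $(1010,v)$, $(10,10v)$ and $(\varepsilon,1100v)$. By (2), the four resulting paths begin as follows:

$$\begin{aligned}
&\langle11000\rangle,\ \langle11001\rangle,\ \langle01001\rangle,\ \langle01101\rangle,\ \langle00101\rangle,\ \langle00111\rangle,\ \dots\\
&\langle10100\rangle,\ \langle10101\rangle,\ \dots\\
&\langle10010\rangle,\ \langle10110\rangle,\ \langle00110\rangle,\ \langle01110\rangle,\ \dots\\
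&\langle01100\rangle,\ \langle11100\rangle,\ \dots
\end{aligned}$$

The following are cycles in $G_k$, since cyclically consecutive words differ in one letter:

$$X_v:\quad \underbrace{\langle00111\rangle,\langle00101\rangle}_{a},\ \underbrace{\langle10101\rangle,\langle10100\rangle}_{b},\ \underbrace{\langle10110\rangle,\langle00110\rangle}_{c},$$

$$Y_v:\quad \underbrace{\langle00111\rangle,\langle00101\rangle}_{a},\ \underbrace{\langle10101\rangle,\langle10100\rangle}_{b},\ \underbrace{\langle11100\rangle,\langle01100\rangle}_{d},\ \underbrace{\langle01110\rangle,\langle00110\rangle}_{c'}.$$

All these words begin with 1, so they lie outside the blocks used for $A$ and $B$. After Step 1, the marked edges are therefore located as follows.

- The edge $a$ is the fifth edge of $P(\langle11000\rangle)$. It equals $\rho_v(e_j)$, so it lies on the long cycle of $R_v$.
- The edge $b$ is the first edge of $P(1z_j0v)$. It lies on the short cycle of $R_v$.
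- The edges $c$ and $c'$ are the second and third edges of $P(1z_{j-1}0\,10v)$. If $j\ge3$, they lie on the short cycle of $R_{10v}$. If $j=2$, they lie on a cycle of $B$, which is the short one when $v=z_{k-3}$.
- The edge $d$ is the first edge of $P(1w0\,1100v)$. It lies on the long cycle of $A$ if $j=2$, and on the long cycle of $B$ if $j=3$.

**Step 3: merge.** We grow a *main cycle*, which is initially the short cycle of $B$. We perform one switch for each group $R_v$, in this order.

1. Switch along $Y_v$ with $v=z_{k-3}$, so that $j=2$. The main cycle absorbs both cycles of $R_v$ and the long cycle of $A$.
2. If $k\ge4$, switch along $Y_v$ with $v=z_{k-4}$, so that $j=3$. The main cycle absorbs both cycles of $R_v$ and the long cycle of $B$.
3. For every remaining group $R_v$, in order of increasing $j$, switch along $X_v$. The main cycle absorbs both cycles of $R_v$.

We check that each switch is valid when its turn comes. Its edges $a$, $b$ and, if used, $d$ lie on different cycles that no earlier switch has touched. Its edge $c$ or $c'$ comes from a cycle that is already part of the main cycle. No earlier switch has deleted this edge: the edges $c,c'$ for different $v$ belong to different paths, and the edges $a,b,d$ are first or fifth edges of their paths, never second or third.

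At the end, only the main cycle and the short cycle $C(z_k)$ of $A$ remain. The edge $e_k=\kappa_\varepsilon(e_{k-1})$ was on the long cycle of $A$. Its ends begin with 0, so no switch deleted it, and it lies on the main cycle. ∎

*Proof of Theorem 1.* Let $k\ge3$. Repeat the construction above, but replace the first switch of Step 3 by the switch along the following 10-cycle, in which the common suffix $v=z_{k-3}$ is omitted:

$$Z:\quad \underbrace{100111,100101}_{a},\ \underbrace{110101,110100}_{b},\ \underbrace{111100,011100}_{f},\ \underbrace{011110,010110}_{g},\ \underbrace{110110,100110}_{c}.$$

Here $a,b,c$ are the marked edges of $X_v$. They lie on the two cycles of $R_v$ and on the short cycle of $B$. By (1),

$$\begin{aligned}
P(101100v)&=(101100v,\ 111100v,\ 011100v,\ \dots),\\
P(z_k)&=(101010v,\ 111010v,\ 011010v,\ 011110v,\ 010110v,\ \dots).
\end{aligned}$$

So $f$ lies on the outer path of $101100v$, and hence on the long cycle of $A$, while $g$ lies on $C(z_k)$.

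This switch therefore absorbs the same cycles as the one it replaces, and also $C(z_k)$. The later switches remain valid, because $f$ and $g$ belong to paths $P(x)$ with $x\in A$, and no later switch uses an edge of such a path. The final main cycle is a Hamilton cycle of $H_k$, and hence of $O_k$. ∎

## 4. Proof of Theorem 2

A *linkage* of $G_m$ is a system of disjoint paths covering $V(G_m)$, with one path from $x$ to $\bar x$ for each $x\in D_m$. The paths $P(x)$ form a linkage. Let $\ell_m\ge0$ be the binary logarithm of the number of linkages, and put $\beta_n=\binom{2n}{n}$. We claim that

$$\ell_m\ge\beta_{m-2}\qquad\text{for all }m\ge2. \tag{3}$$

Exchanging the second and third letters of every word in $P(1010)$ and $P(1100)$ gives a second linkage of $G_2$. Thus $\ell_2\ge1=\beta_0$.

For $m\ge3$, rule (1) produces a linkage of $G_m$ from any choice of a linkage in each block, and different choices give different results. Exactly $2|D_{m-1-i}|$ of the blocks are copies of $G_i$. By induction,

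$$\ell_m\ \ge\ \sum_{i=2}^{m-1}2|D_{m-1-i}|\,\beta_{i-2}\ =\ \beta_{m-2}.$$

The equality counts the words of length $2(m-2)$ and height 0 by their shortest nonempty prefix of height 0, which is $1u0$ or $0\bar u1$ for a Dyck word $u$. This proves (3).

Now let $k\ge5$, and consider the two blocks $\kappa_u(G_{k-3})$ with $u\in D_2$. Step 1 does not change them. Neither do the switches, whose vertices all begin with 1 or 01, whereas the words in these blocks begin with 00. So our Hamilton cycle traverses each of the two blocks along a linkage.

Replacing these two linkages by arbitrary ones preserves the ends of every path, and so gives a Hamilton cycle again. Different choices give different edge sets. By (3), there are at least $2^{2\beta_{k-5}}$ Hamilton cycles, as claimed.

Finally, $2\beta_n\le\beta_{n+1}\le4\beta_n$ for all $n\ge0$. Hence $2\beta_{k-5}\ge2^{k-4}$ and $N\le2\beta_k\le1024\cdot2\beta_{k-5}$. ∎
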